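# Short proofs for two-colorings of PG(2,q) with few unbalanced lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokhuis, Markó, Szőnyi and Weiner classified the two-colorings of PG(2,p), p ≥ 19 prime, in which all but at most max{3p+1, 4p−22} lines have the same number of red points. We give a short, self-contained proof. A Hankel determinant shows that three points meet all the exceptional lines, apart from two easy cases, and Cauchy's functional equation then determines the coloring. The same determinant gives short proofs of their other two principal results.

## 1. Introduction

Let $q$ be a power of the prime $p$. Color the points of $\mathrm{PG}(2,q)$ red and blue, and fix an integer $r$. A line is *balanced* if it has exactly $r$ red points. Write $R$ for the set of red points and $\delta$ for the number of unbalanced lines. Identifying $\mathbb F_p$ with $\{0,\dots,p-1\}$, put
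$$S=\{(x,y)\in\mathbb F_p^2: y<x\}.$$

Our main purpose is to prove the following classification.

**Theorem 1.** *Let $q=p\ge7$, $0\le r\le (p+1)/2$ and $\delta\le 4p-11$. Then one of the following holds.*

1. *The coloring is* trivial*: for some point $P$, the points other than $P$ are red on $r$ lines through $P$ and blue on the remaining lines through $P$. The color of $P$ is arbitrary.*
2. *The coloring is obtained from case 1 by switching the colors of at most two points other than $P$.*
3. *$r=1$, and $R$ is a line together with at most three points outside it.*
4. *In suitable affine coordinates, and disregarding the three directions $(0),(1),(\infty)$, either $r=(p-1)/2$ and $R=S$, or $r=(p+1)/2$ and one color class is $\mathbb F_p^2\setminus S$.*
5. *$r=3$, and $R$ agrees with the union of the sides of a triangle except possibly at the vertices.*

Blokhuis, Markó, Szőnyi and Weiner [1, Theorem 5.13] proved this for $p\ge19$ and $\delta\le\max\{3p+1,4p-22\}$. For these primes their bound is less than $4p-11$, so Theorem 1 contains their theorem.

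We also prove the other two results announced in the abstract of [1]. The first is [1, Theorem 4.5], on the original problem of Erdős.

**Theorem 2.** *Let $q>3$ be odd and $r=(q+1)/2$. If $\delta\le2q$, then the coloring is trivial.*

**Theorem 3.** *Let $q=p$, and let $m\ge1$ and $r\ge0$ be integers with $p>4m(r+m)$. If $\delta\le m(p+1)$, then there are $r$ distinct lines $e_1,\dots,e_r$ such that $\mathbf 1_R=\sum_i\mathbf 1_{e_i}$ at all but at most $m$ points.*

The exceptional points in Theorem 3 are the intersection points of the $e_i$, together with the points that must be recolored to turn $R$ into $\bigcup e_i$. Thus its conclusion, with $m=\lceil d\sqrt p\rceil$, is that of [1, Theorem 5.18]. In terms of $C=c\sqrt p$ and $D=d\sqrt p>0$, the hypotheses there are
$$0\le r<C,\qquad \delta<D(p+1),\qquad p>8D(C+D)+20C+28D+19.$$
They imply ours, since $4m(r+m)<4(D+1)(C+D+1)<p$.

### Previous proofs and what is new

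The proof of the classification in [1] rests on two other classification theorems:

- the Szőnyi–Weiner classification of small weight codewords of $\mathrm{PG}(2,p)$ [2], later extended in [4], which uses a resultant-type theorem and earlier results on codewords;
- the Kiss–Somlai classification of affine sets with three special directions [3].

It then needs a separate argument when the unbalanced lines are blocked by three non-collinear points. For Theorem 2, [1] uses Tallini Scafati's characterization of sets of type $(1,n)$, a reducibility theorem for blocking sets, the nuclei polynomial and a long second-moment estimate. For Theorem 3 it uses the stability theorem of [2].

The proofs below invoke none of these results. There are three simplifications.

- The algebraic input to Theorems 1 and 3 is one inequality, proved directly with a Hankel determinant (Lemma 4).
- One functional equation treats collinear and non-collinear triples together and replaces both classification theorems (Section 3).
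- A first-moment count replaces the second-moment estimate in Erdős's problem (Section 4).

The improved constants are by-products. Sections 2 and 3 contain the whole proof of Theorem 1.

Several ideas come from earlier work. Lemmas 4 and 5 are versions of results in [2, Sections 2–3], where the bound $k(q+1-k)$ is obtained by the resultant method. That method also converts a drop in rank into a multiple root of a determinant. The Vandermonde factorization of a Hankel matrix is classical. Recognizing $S$ from its row and column sums is due to Kiss and Somlai [3]; see also [5]. The use of essential lines in Section 4 follows [8] and [1]. The pigeonhole and reweighting strategy of Section 5 follows [1] and [2].

## 2. A few points meet all unbalanced lines

Let $w$ be an integer-valued function on the points of $\mathrm{PG}(2,q)$. For a line $\ell$ put
$$g(\ell)=\sum_{P\in\ell}w(P)-r.$$
For a coloring we take $w=\mathbf 1_R$ unless stated otherwise. The lines through a point $P$ cover $P$ exactly $q+1$ times and every other point once. Hence
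$$\sum_{\ell\ni P}g(\ell)=q\,w(P)+\kappa,\qquad\text{where }\kappa=\sum_Qw(Q)-(q+1)r. \tag{1}$$

Call $\ell$ *good* if $p\mid g(\ell)$, and *bad* otherwise. Let $\beta$ be the number of bad lines, and $k(P)$ the number of bad lines through $P$.

**Lemma 4.** *If $k=k(P)$ for some point $P$, then $\beta\ge k(q+2-k)$.*

*Proof.* This is clear for $k=0$ and $k=q+1$. Otherwise take a good line through $P$ as the line at infinity $\ell_\infty$. We compute in $\mathbb F_q$, with $0^0=1$.

For $(u,v)\in\mathbb F_q^2\setminus\{0\}$, let $\ell_t$ be the line $ux+vy=t$, and let $D$ be the common point at infinity of these lines. Since $\ell_\infty$ is good,
$$w(D)-r=-\sum_{Q\in\ell_\infty\setminus\{D\}}w(Q).$$
Also $\sum_{t\in\mathbb F_q}t^j=-\varepsilon_j$, where $\varepsilon_j=1$ if $j$ is a positive multiple of $q-1$ and $\varepsilon_j=0$ otherwise. Therefore
$$\sum_{t\in\mathbb F_q} g(\ell_t)t^j=\sum_{(x,y)\in\mathbb F_q^2}w(x,y)(ux+vy)^j+\varepsilon_j\sum_{(x:y:0)}w(x:y:0)(ux+vy)^j,$$
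where we fix coordinates for each point at infinity. The right side is a homogeneous polynomial $\mu_j(u,v)$ of degree $j$, possibly zero.

Let $M=(\mu_{i+j})_{0\le i,j<k}$. Its determinant $\Delta$ is homogeneous of degree $k(k-1)$, and
$$M(u,v)=\sum_t g(\ell_t)\,z_tz_t^{\mathsf T},\qquad z_t=(1,t,\dots,t^{k-1})^{\mathsf T}.$$
This sum has $k(D)$ nonzero terms, so $M(u,v)$ has rank at most $k(D)$. For $D=P$ it equals $V\Lambda V^{\mathsf T}$, with $V$ an invertible Vandermonde matrix and $\Lambda$ an invertible diagonal matrix. Thus $\Delta\ne0$.

If $k(D)<k$, then $(u:v)$ is a root of $\Delta$ of multiplicity at least $k-k(D)$. Indeed, after dehomogenizing, constant row operations make $k-k(D)$ rows of $M$ vanish at this root, and each such row contributes a linear factor. Counting roots gives
$$k(k-1)\ \ge\sum_{D\in\ell_\infty}\bigl(k-k(D)\bigr)=k(q+1)-\beta.\qquad\blacksquare$$

**Lemma 5.** *Let $m\ge1$ be an integer with $m(m-1)<q$ and $\beta<(m+1)(q+1-m)$. Then every bad line contains a point $P$ with $k(P)\ge q+2-m$.*

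*Proof.* Choose $P$ on the bad line with $k=k(P)$ maximal. Then
$$k(q+2-k)\le\beta\le1+(q+1)(k-1).$$
So $k(k-1)\ge q$, whence $k\ge m+1$. Lemma 4 and the bound on $\beta$ exclude $m+1\le k\le q+1-m$. ∎

**Lemma 6.** *Consider a coloring with $q=p$ and $0\le r<p$. Let $m\ge1$ be an integer with $m(m-1)<p$ and*
$$\delta<(m+1)\min\{p+1-m,\ p+2-3m/2\}.$$
*Then one of the following holds:*

*(a) $r\in\{0,1\}$, and $R$ consists of $r$ lines and at most $m$ further points;*

*(b) some set $H$ of at most $m$ points meets every unbalanced line.*

*Proof.* Let $H$ be the set of points lying on at least $p+2-m$ unbalanced lines. Then $|H|\le m$, since otherwise
$$\delta\ge(m+1)(p+2-m)-\binom{m+1}2=(m+1)(p+2-3m/2).$$
If $r=0$, every red point lies in $H$. If $r=1$ and some line is entirely red, every red point off that line lies in $H$. In these two cases (a) holds. In all other cases $|g(\ell)|<p$ for every line. The unbalanced lines are then exactly the bad ones, and Lemma 5 gives (b). ∎

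## 3. Proof of Theorem 1

Apply Lemma 6 with $m=3$. Alternative (a) gives case 1, 2 or 3. So, enlarging $H$ if necessary, we have three distinct points $H=\{P_1,P_2,P_3\}$ such that every line missing $H$ is balanced.

Let $\Omega$ be the set of points on none of the lines $P_iP_j$. In suitable coordinates $\Omega=G\times G$ for an abelian group $G$.

- If $H$ is collinear, put it on $\ell_\infty$ and take $G=(\mathbb F_p,+)$. The lines joining $P_1,P_2,P_3$ to $\Omega$ are those on which $x$, $y$, $x-y$, respectively, are constant.
- Otherwise, make $H$ the coordinate triangle and take $G=\mathbb F_p^*$. The corresponding lines are those on which $x$, $y$, $x/y$ are constant.

In the collinear case, the $p$ affine lines through any $D\in\ell_\infty\setminus H$ are balanced, so
$$|R\cap\Omega|=p\bigl(r-\mathbf 1_R(D)\bigr). \tag{2}$$
In particular, $\ell_\infty\setminus H$ is then monochromatic.

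Write $G$ additively in both cases. Let $A,B,C:G\to\{0,\dots,p\}$ count the red points outside $H$ on the lines of the three families. By (1),
$$p\,\mathbf 1_R(x,y)=A(x)+B(y)+C(x-y)+\text{constant}\qquad(x,y\in G). \tag{3}$$
Comparing $(x,y)$ with $(x+t,y+t)$ gives
$$A(x+t)-A(x)\equiv B(y)-B(y+t)\pmod p .$$
The common value $\varphi(t)\in\mathbb F_p$ depends on neither $x$ nor $y$. Hence $\varphi(s+t)=\varphi(s)+\varphi(t)$, so $\varphi:G\to(\mathbb F_p,+)$ is a homomorphism.

**The case $\varphi\ne0$.** Then $p$ divides $|G|$, so $H$ is collinear and $\varphi(t)=\lambda t$ with $\lambda\neq0$. Thus $A$ takes each of the values $1,\dots,p-1$ once, and its remaining value is $0$ or $p$. So one of the two color classes within $\Omega$, say $S'$, has $p(p-1)/2$ points.

Make a coordinate change $(x,y)\mapsto\pm\lambda(x,y)+(a,b)$, which fixes all directions, so that the number of points of $S'$ is congruent to $x$ in column $x$ and to $-1-y$ in row $y$. Since $|S'|=0+1+\dots+(p-1)$, these numbers are exactly $x$ and $p-1-y$. They are also the column and row sums of $S$. Consequently, over the reals,
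$$\sum_{x,y=0}^{p-1}\bigl(x-y-\tfrac12\bigr)\bigl(\mathbf 1_S(x,y)-\mathbf 1_{S'}(x,y)\bigr)=0 .$$
Every point at which $S$ and $S'$ differ contributes a positive term. Hence $S'=S$.

By (2) and $r\le(p+1)/2$, only three possibilities remain:

- $S$ is red, $\ell_\infty\setminus H$ is blue, and $r=(p-1)/2$;
- both are red and $r=(p+1)/2$;
- both are blue and $r=(p+1)/2$.

This is case 4.

**The case $\varphi=0$.** Now $A$ and $B$ are constant modulo $p$, and by (3) so is $C$.

Suppose that one of them is not constant as an integer-valued function. Relabeling the $P_i$, let it be $A$. Then $A$ takes only the values $0$ and $p$. So each line through $P_1$ other than $P_1P_2$ and $P_1P_3$ is monochromatic off $P_1$. If $H$ is collinear, the remaining line is monochromatic off $H$ by (2). Otherwise, take any $X\in P_1P_2\setminus H$ and $Y\in P_1P_3\setminus H$. The line $XY$ is balanced, so $\mathbf 1_R(X)+\mathbf 1_R(Y)$ is independent of $X$ and $Y$. In either case, every line through $P_1$ is monochromatic off $H$.

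Suppose instead that $A,B,C$ are all constant. By (3), $\Omega$ is monochromatic. It is blue, because a line missing $H$ has at least $p-2>r$ points in $\Omega$. Moreover, each line $P_iP_j$ is monochromatic off $H$. In the collinear case this is (2). In the triangle case it holds because $A,B,C$ now record the colors of the non-vertex points on the three sides.

Thus, outside $H$, the set $R$ agrees with a union of lines that either all pass through one point of $H$ or are the three sides of the triangle $H$. Intersecting with a line missing $H$ shows that there are exactly $r$ of them. This gives case 1, 2 or 5. ∎

## 4. Proof of Theorem 2

Here the two colors play symmetric roles, $q=2r-1$, $r\ge3$, and $|g(\ell)|\le r$ for every line. Let $u(P)$ be the number of unbalanced lines through $P$.

**Step 1: every point lies on an unbalanced line.** Suppose that some point does not. We may assume that it is blue. Then $\kappa=0$, so $|R|=(q+1)r$, and the sum in (1) is $0$ at blue points and $q$ at red points. In particular, no point has $u=1$, and every red point has $u\ge2$.

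We have $\sum_\ell g(\ell)=(q+1)|R|-(q^2+q+1)r=qr$. Therefore
$$\sum_{P\in R}u(P)=\sum_{\ell\text{ unbalanced}}\bigl(r+g(\ell)\bigr)=r(\delta+q)<3|R|.$$
So some red point has $u=2$. The values of $g$ on its two unbalanced lines add up to $2r-1$, so one of them is $r$. Since $p\nmid r$, that line is bad. As $\beta\le2q<3(q-1)$, Lemma 5 with $m=2$ gives unbalanced lines $\ell_1,\dots,\ell_q$ through a common point $T$. Let $\ell_0$ be the remaining line through $T$.

For $1\le i\le q$, each of the $q$ points of $\ell_i\setminus\{T\}$ lies on a further unbalanced line. There are at most $q$ unbalanced lines besides $\ell_1,\dots,\ell_q$. Hence there are exactly $q$, they all miss $T$, and no two of them meet off $\ell_0$.

In particular, $\ell_0$ is balanced, so it has two red points other than $T$. Choose an unbalanced line through each. These two lines meet off $\ell_0$, a contradiction.

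**Step 2: every point lies on an essential line.** Here a line is *essential* if it is the only unbalanced line through one of its points. The claim is clear if $u(P)=1$. If $u(P)\ge2$, then at most $2q-2$ unbalanced lines miss $P$.

These lines cannot cover all the other points, by the following argument of Jamison and Brouwer–Schrijver [6, 7]. If they did, take one as the line at infinity and multiply the affine equations of the others. The product has degree less than $2q-2$, so its values on $\mathbb F_q^2$ sum to zero. But it is nonzero exactly at $P$, which is impossible.

So some $Q\ne P$ lies on none of these lines. By Step 1, $PQ$ is essential.

**Step 3: the essential lines form a pencil.** Say that an essential line has *blue type* if it is the only unbalanced line through some blue point. Define *red type* similarly. By (1), the two types have $g=\kappa$ and $g=\kappa+q$, respectively.

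Suppose that only one type occurs, say blue. Then $\kappa\ge-r$, so $|R|\ge qr$. Each red point lies on a line with $g=\kappa$, and by (1) the values of $g$ on its other lines add up to $q>r$. Thus $u\ge3$ at red points, and
$$(q+1)\delta=\sum_Pu(P)\ge q^2+q+1+2|R|\ge 2q(q+1)+1.$$
This contradicts $\delta\le 2q$.

So both types occur, and their numbers of red points differ by $q$. Interchanging the colors if necessary, we may assume that lines of blue type are entirely blue and lines of red type have exactly one blue point.

Let $\ell$ have blue type. It contains the blue point of every line of red type. A balanced line has $r\ge3$ blue points, so there is a blue point off $\ell$. An essential line through this point must be a second line $\ell'$ of blue type. Hence $T=\ell\cap\ell'$ is the unique blue point of every line of red type. Every line of blue type meets such a line, so it also passes through $T$.

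The essential lines cover the plane, so they are all the lines through $T$. Each is monochromatic off $T$. Intersecting with a balanced line shows that exactly $r$ of them are red off $T$. ∎

## 5. Proof of Theorem 3

Put $n=r+m$, so that $p>4mn$. Since $p>4m^2$, the number $m(p+1)$ is below the bounds in Lemmas 5 and 6. Alternative (a) of Lemma 6 is the desired conclusion. So assume that a set $H$ of at most $m$ points meets every unbalanced line. A point outside $H$ lies on at most $m$ unbalanced lines, and counting from it gives
$$|R|\le n(p+1). \tag{4}$$

Fix $P\in H$. By (4), at most $(p+1)/2$ lines through $P$ have $2n$ or more red points other than $P$. At most $m-1$ lines through $P$ contain another point of $H$. Discarding both kinds leaves at least
$$\frac{p+1}2-(m-1)>2n(m-1)$$
lines. So $m$ of the remaining lines have the same number $a_P\in\{0,\dots,2n-1\}$ of red points other than $P$.

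Now define
$$w(P)=r-a_P\quad(P\in H),\qquad w(P)=\mathbf 1_R(P)\quad(P\notin H),$$
and use the notation of Section 2 for this $w$. Every line missing $H$ is good, so $\beta\le m(p+1)$. Every point lies on at least $m$ good lines: on $H$ by construction, and off $H$ because $p+1-m\ge m$. By Lemma 5 there are no bad lines.

Since $-2n<w(P)\le r$ on $H$, every line satisfies
$$-p<-2mn-r\le g(\ell)\le p+1+mr<2p.$$
Thus $g(\ell)\in\{0,p\}$. Let $E$ be the set of lines with $g(\ell)=p$. Each contains at least $p-mr>3p/4$ red points. Any $2n$ such lines would together contain more than
$$2n\cdot\frac{3p}4-\binom{2n}2>n(p+1)$$
red points, contrary to (4). Hence $|E|<2n<p$.

By (1), $w=\sum_{e\in E}\mathbf 1_e-s$ for an integer constant $s$. Summing over a line not in $E$ gives $r=|E|-s(p+1)$. Both $r$ and $|E|$ lie in $[0,p]$, so $s=0$ and $|E|=r$. Since $w=\mathbf 1_R$ outside $H$, the theorem follows. ∎
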